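\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gH}{\mathfrak H}
\newcommand{\gN}{\mathfrak N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\uhr}{\!\upharpoonright\!}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\wlim}{w-lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Malamud--Neidhardt theorem on absolutely
continuous parts of self-adjoint extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
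Malamud and Neidhardt proved that two self-adjoint extensions of a symmetric
operator have unitarily equivalent absolutely continuous parts if their resolvent
difference is compact and the Weyl function of one of them has weak boundary
values almost everywhere. We derive this theorem, together with its local version,
from the spectral theorem and the scalar Fatou theorem. The main step is an
estimate obtained by iterating the resolvent identity once. No multiplicity theory
and no trace class results are used.

\section{Introduction}

Consider two self-adjoint operators $A_0$ and $\wt A$ in a separable Hilbert space
$\gH$ and their resolvent difference
\begin{equation}\label{K}
K:=(\wt A-i)^{-1}-(A_0-i)^{-1}.
\end{equation}
If $K$ is of trace class, then their absolutely continuous parts ($ac$-parts) are
unitarily equivalent. This is the Kato--Rosenblum theorem \cite{Kat57,Ros57} in
the form given by Birman and Krein \cite{BK62}. Compactness of $K$ is not enough,
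since by the Weyl--von~Neumann theorem \cite[Section X.2]{Ka76} a Hilbert--Schmidt
perturbation can remove the whole $ac$-part. Malamud and Neidhardt found that
compactness does suffice among the extensions of a symmetric operator whose Weyl
function has boundary values.

\begin{theorem}[{\cite[Theorems 1.2, 4.3 and Corollary 4.5]{MN}}]\label{main}
Let $A$ be a densely defined closed symmetric operator in $\gH$. Let
$\Pi=\{\cH,\Gamma_0,\Gamma_1\}$ be a boundary triplet for $A^*$ with Weyl function
$M(\cdot)$, and put $A_0:=A^*\uhr\ker\Gamma_0$. Suppose that $\wt A$ is a
self-adjoint extension of $A$ for which the operator \eqref{K} is compact.
\begin{itemize}
\item[\rm(i)] If $\wlim_{y\downarrow0}M(t+iy)$ exists for a.e.\ $t\in\R$, then
$\wt A^{ac}$ and $A_0^{ac}$ are unitarily equivalent.
\item[\rm(ii)] In any case, the $ac$-parts of $\wt A$ and $A_0$ over the set
\[
\cF:=\Bigl\{t\in\R:\ \sup_{0<y\le1}\|M(t+iy)\|<\infty\Bigr\}
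\]
are unitarily equivalent.
\end{itemize}
\end{theorem}

The only earlier proof known to us is that of \cite{MN}. It first expresses
spectral multiplicities through generalized Weyl functions sandwiched between
Hilbert--Schmidt operators, using the theory of operator measures from
\cite{MM03}. It then inverts an operator function on the real axis by a block
decomposition, a Neumann series and the Frobenius formula. Extensions that are not
disjoint from $A_0$ are treated separately by means of the Birman--Krein theorem,
which is obtained there from the Birman--Entina theorem \cite{BE67} on boundary
values of trace class $R$-functions.

The proof below needs none of these tools. Let $F_0$ and $F_1$ be the resolvents
of the Cayley transforms of $A_0$ and $\wt A$, compressed to the deficiency
subspace. One iteration of the resolvent identity gives
\begin{equation}\label{idea}
F_1=F_0(I-V+VF_0)+F_0\,(VF_1V^*)\,(I-F_0)
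\end{equation}
with a constant compact operator $V$. On the right, $F_1$ has a compact factor on
\emph{both} sides. Hence, where $F_0$ is bounded, $\|F_1\|$ is controlled by
finitely many matrix entries of $F_1$, and these are bounded along almost every
vertical segment by Fatou's theorem. Once both functions have boundary values, the
unitary equivalence is given by an explicit multiplication operator. The argument
applies to any pair of self-adjoint operators (Theorem \ref{general}), so no
reduction to simple operators or to disjoint extensions is needed.

Several ingredients are not new. Approximating the compact operator by one of
finite rank, and applying Fatou's theorem to a finite block, is an idea of
\cite{MN}. The transformation rule for spectral densities, also used in \cite{MN},
and its application in weighted $L^2$-spaces go back to de~Branges \cite{dB62} and
Kuroda \cite{Ku67}. Liaw and Treil \cite{LT20} give a modern account for finite
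rank perturbations. Proposition \ref{model} is a version of the standard model in
\cite{GKMT01,GNWZ19}. For additive perturbations with compact sandwiched
resolvent, the stability of boundary values in norm was proved by Azamov
\cite{Az21} using coupling resonances; see also \cite[Section 1.8]{Yaf92} for the
classical approach by the analytic Fredholm alternative. Our contribution is the
direct estimate drawn from \eqref{idea}, which replaces the inversion argument,
and the resulting self-contained proof.

Section 2 collects the facts that we quote and introduces the functions $F_j$.
Section 3 constructs the spectral representation. Section 4 contains the estimate
and the proof of Theorem \ref{main}.

\medskip
\noindent{\bf Notations.}
All Hilbert spaces are separable, and $[\gN]$ is the algebra of bounded operators
in $\gN$. Throughout, $z=t+iy$ with $t\in\R$ and $y>0$, and ``a.e.'' refers to
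Lebesgue measure. The indicator of a set $\Delta$ is $\chi_\Delta$. If $E$ is the
spectral measure of a self-adjoint operator, then $E^{ac}$ is its absolutely
continuous part. The \emph{$ac$-part over a Borel set $\delta$} is the restriction
of the operator to $E^{ac}(\delta)\gH$. It does not change when $\delta$ is
altered by a null set.

\section{Preliminaries}

\subsection{$R$-functions}

A scalar $R$-function is a holomorphic function in $\C_+$ with non-negative
imaginary part. We use Fatou's theorem in two classical forms, see
\cite[Section 1.2]{Yaf92}.
\begin{itemize}
\item[(F1)] A scalar $R$-function $\varphi$ has a finite limit
$\lim_{y\downarrow0}\varphi(t+iy)$ for a.e.\ $t\in\R$.
\item[(F2)] If $\mu$ is a positive Borel measure with
$\int(1+s^2)^{-1}d\mu(s)<\infty$, then
\[
\lim_{y\downarrow0}\int_\R\frac{y\,d\mu(s)}{(s-t)^2+y^2}
=\pi\,\frac{d\mu^{ac}}{dt}(t)\qquad\text{for a.e. }t\in\R.
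\]
\end{itemize}

\subsection{Boundary triplets and Weyl functions}

This subsection serves only to translate the hypothesis of Theorem \ref{main}.
A boundary triplet for $A^*$ consists of a Hilbert space $\cH$ and linear maps
$\Gamma_0,\Gamma_1:\dom(A^*)\to\cH$ such that $(\Gamma_0,\Gamma_1)$ maps onto
$\cH\oplus\cH$ and
\[
(A^*f,g)-(f,A^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),
\qquad f,g\in\dom(A^*).
\]
The following facts are standard \cite{DM91}. The operator
$A_0=A^*\uhr\ker\Gamma_0$ is self-adjoint. With $\gN_z:=\ker(A^*-z)$, the operator
$\gamma(z):=(\Gamma_0\uhr\gN_z)^{-1}$ is a bounded bijection of $\cH$ onto
$\gN_z$. The Weyl function is $M(z):=\Gamma_1\gamma(z)\in[\cH]$, and
\begin{equation}\label{weyl}
\gamma(z)=(A_0-i)(A_0-z)^{-1}\gamma(i),\qquad
M(z)-M(i)^*=(z+i)\,\gamma(i)^*\gamma(z).
\end{equation}

\subsection{Compressed resolvents}

From now on $A_0$ and $A_1$ are self-adjoint operators in $\gH$ with spectral
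measures $E_0$ and $E_1$, and $P$ is the orthogonal projection onto a closed
subspace $\gN\subseteq\gH$. For $j=0,1$ we introduce the Cayley transform
$U_j:=(A_j-i)(A_j+i)^{-1}$ and, with $w:=(z-i)/(z+i)$, the resolvent
\begin{equation}\label{G}
G_j(z):=(I-wU_j^*)^{-1}=\frac{z+i}{2i}\,(A_j-i)(A_j-z)^{-1}.
\end{equation}
Define operators in $\gN$ by
\[
F_j(z):=PG_j(z)\uhr\gN,\qquad W_j(z):=F_j(z)+F_j(z)^*-I.
\]
(The function $i(2F_j-I)$ is the Donoghue $m$-function of \cite{GNWZ19}.) Since
$U_j$ is unitary, $G_j+G_j^*-I=(1-|w|^2)G_j^*G_j$. Together with \eqref{G} and
$1-|w|^2=4y/|z+i|^2$ this gives, for $h\in\gN$,
\begin{equation}\label{poisson}
(W_j(z)h,h)=(1-|w|^2)\,\|G_j(z)h\|^2
=\int_\R\frac{y\,(1+s^2)}{(s-t)^2+y^2}\,d(E_j(s)h,h).
\end{equation}
In particular, $i(F_j(\cdot)h,h)$ is an $R$-function.

Fix an orthonormal basis $\{e_k\}$ of $\gN$. Let $\cE$ be the set of those
$t\in\R$ for which all the matrix entries $(F_j(t+iy)e_k,e_l)$, $j=0,1$, have
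finite limits as $y\downarrow0$. By (F1) and polarization, $\R\setminus\cE$ is a
null set. Put
\[
\cF_j:=\Bigl\{t\in\R:\ \sup_{0<y\le1}\|F_j(t+iy)\|<\infty\Bigr\}.
\]
The sets $\cE$ and $\cF_j$ are Borel. A bounded family of operators converges
weakly as soon as its matrix entries converge. Hence the limits
\begin{equation}\label{limits}
F_j(t):=\wlim_{y\downarrow0}F_j(t+iy),\qquad
W_j(t):=\wlim_{y\downarrow0}W_j(t+iy)\ge0
\end{equation}
exist in $[\gN]$ for every $t\in\cF_j\cap\cE$. They are weakly Borel in $t$, being
pointwise limits of sequences of continuous functions. As $\gN$ is separable,
their norms are Borel, and they take Borel vector functions to Borel vector
functions.

\section{Boundary values and spectral representation}

Let $\gH_j$ be the closed span of the vectors $E_j(\Delta)h$, where $h\in\gN$ and
$\Delta\subseteq\R$ is Borel. It is the smallest closed subspace that contains
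$\gN$ and reduces $A_j$. Fix a Borel set $\delta\subseteq\cF_j\cap\cE$ and put
$d\nu(t):=dt/(\pi(1+t^2))$. Denote by $\cL_j$ the space of Borel functions
$f:\delta\to\gN$ with finite seminorm
\[
\|f\|_j:=\Bigl(\int_\delta\bigl(W_j(t)f(t),f(t)\bigr)\,d\nu(t)\Bigr)^{1/2}.
\]

\begin{proposition}\label{model}
There is a linear map $\Phi_j:\cL_j\to E_j^{ac}(\delta)\gH_j$ with dense range
such that
\begin{equation}\label{Phi}
\|\Phi_jf\|=\|f\|_j,\qquad \Phi_j(\chi_\Delta f)=E_j(\Delta)\Phi_jf
\end{equation}
for all $f\in\cL_j$ and all Borel sets $\Delta\subseteq\R$.
\end{proposition}

\begin{proof}
By \eqref{poisson} and (F2), for $h\in\gN$ and Borel $\Delta\subseteq\delta$,
\[
\|E_j^{ac}(\Delta)h\|^2=\int_\Delta(W_j(t)h,h)\,d\nu(t).
\]
For a simple function $f=\sum_{k=1}^m\chi_{\Delta_k}h_k$ with disjoint
$\Delta_k\subseteq\delta$, set $\Phi_jf:=\sum_kE_j^{ac}(\Delta_k)h_k$. The summands
are orthogonal, so \eqref{Phi} holds for simple functions. Their images are dense
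in $E_j^{ac}(\delta)\gH_j$ by the definition of $\gH_j$.

The map $\Phi_j$ extends to $\cL_j$ by continuity, because simple functions are
dense there. Indeed, given $f\in\cL_j$, let
$\delta_n:=\{t\in\delta:\|W_j(t)\|+\|f(t)\|\le n\}$. Then
$\|f-\chi_{\delta_n}f\|_j\to0$ by dominated convergence. The bounded function
$\chi_{\delta_n}f$ is a limit of simple functions in the ordinary space
$L^2(\delta_n,\nu;\gN)$, on which $\|\cdot\|_j\le\sqrt n\,\|\cdot\|_{L^2}$.
\end{proof}

\section{Unitary equivalence}

\subsection{Resolvent identities}

In this section we assume that
\begin{equation}\label{hyp}
K:=(A_1-i)^{-1}-(A_0-i)^{-1}\ \text{ is compact and }\ \ran K\subseteq\gN.
\end{equation}
Put $V:=I-U_0^*U_1$. Since $U_1^*-U_0^*=2iK$, we have $V=2iKU_1$ and
$V^*=-2iKU_0$. Thus $V$ is compact, $\|V\|\le2$, and both $V$ and $V^*$ take
values in $\gN$. Hence $V=PVP$, and we may also regard $V$ as an operator in
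$\gN$. Interchanging $A_0$ and $A_1$ preserves \eqref{hyp} and replaces $V$
by $V^*$.

\begin{lemma}\label{algebra}
Let $T(z):=I+V(F_1(z)-I)$ and $S(z):=I+V^*(F_0(z)-I)$. Then in $\C_+$
\begin{gather}
F_1=F_0T,\qquad F_0=F_1S,\label{FT}\\
ST=TS=I,\qquad W_1=T^*W_0T.\label{WT}
\end{gather}
\end{lemma}

\begin{proof}
Since $U_1^*-U_0^*=VU_1^*$ and $wU_1^*G_1=G_1-I$, the resolvent identity reads
\[
G_1-G_0=G_0\,w(U_1^*-U_0^*)\,G_1=G_0V(G_1-I).
\]
As $V=VP$, this identity and its counterpart with the indices interchanged give
\[
G_1h=G_0Th,\qquad G_0h=G_1Sh,\qquad h\in\gN.
\]
Applying $P$ yields \eqref{FT}. The injectivity of $G_0$ and $G_1$ yields
$ST=TS=I$. The last relation follows from the first equality in \eqref{poisson}.
\end{proof}

\subsection{Stability of boundary values}

\begin{lemma}\label{key}
Under assumption \eqref{hyp} one has $\cF_0\cap\cE=\cF_1\cap\cE$.
\end{lemma}

\begin{proof}
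By symmetry it is enough to prove one inclusion. The relations \eqref{FT} say that
\[
F_1=F_0(I-V+VF_1),\qquad F_1=F_0+F_1V^*(I-F_0).
\]
Inserting the second into the right-hand side of the first gives \eqref{idea}.

Let $t\in\cF_0\cap\cE$, and evaluate all functions at $t+iy$ with $0<y\le1$. Since
$F_0$ is bounded on this segment, \eqref{idea} shows that
\begin{equation}\label{est1}
\|F_1\|\le C\bigl(1+\|VF_1V^*\|\bigr)
\end{equation}
with a constant $C>0$ independent of $y$. Let $P_n$ be the orthogonal projection
onto the span of the basis vectors $e_k$, $k\le n$. As $V$ is compact, we can fix
$n$ so that $\|V-VP_n\|\le1/(8C)$. From
\[
VF_1V^*=VP_nF_1P_nV^*+(V-VP_n)F_1V^*+VP_nF_1(V-VP_n)^*
\]
and $\|V\|\le2$ we get
\begin{equation}\label{est2}
\|VF_1V^*\|\le4\|P_nF_1P_n\|+\frac1{2C}\|F_1\|.
\end{equation}
The norm $\|F_1\|$ is finite for each $y>0$, so \eqref{est1} and \eqref{est2} imply
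\[
\|F_1\|\le2C\bigl(1+4\|P_nF_1P_n\|\bigr).
\]
The finitely many entries of $P_nF_1P_n$ are continuous in $y\in(0,1]$, and they
converge as $y\downarrow0$ because $t\in\cE$. Hence the right-hand side is bounded
and $t\in\cF_1$.
\end{proof}

\subsection{Compact non-additive perturbations}

\begin{theorem}\label{general}
Let $A_0$ and $A_1$ be self-adjoint operators in $\gH$, and let $\gN$ be a closed
subspace such that \eqref{hyp} holds. Then the $ac$-parts of $A_0$ and $A_1$ over
$\cF_0$ are unitarily equivalent.
\end{theorem}

\begin{proof}
Put $\delta:=\cF_0\cap\cE$. This set differs from $\cF_0$ by a null set and, by
Lemma \ref{key}, equals $\cF_1\cap\cE$. So the limits \eqref{limits} exist on
$\delta$, and Proposition \ref{model} applies, for both $j=0$ and $j=1$.

(i) Let $t\in\delta$. A compact operator turns weak convergence into norm
convergence. Therefore, as $y\downarrow0$, the operators $T(t+iy)$ and $S(t+iy)$
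converge \emph{strongly} to
\[
T(t):=I+V(F_1(t)-I)\quad\text{and}\quad S(t):=I+V^*(F_0(t)-I).
\]
All the families in \eqref{WT} are bounded for $0<y\le1$, so we may pass to the
limit:
\[
S(t)T(t)=T(t)S(t)=I,\qquad
(W_1(t)h,h)=\bigl(W_0(t)T(t)h,T(t)h\bigr),\quad h\in\gN.
\]
Thus multiplication by $T(\cdot)$ is a seminorm-preserving bijection of $\cL_1$
onto $\cL_0$, whose inverse is multiplication by $S(\cdot)$. It commutes with
multiplication by each $\chi_\Delta$. By Proposition \ref{model}, the rule
\[
\Omega\,\Phi_1f:=\Phi_0(Tf),\qquad f\in\cL_1,
\]
is well defined and extends to a unitary operator $\Omega$ from
$E_1^{ac}(\delta)\gH_1$ onto $E_0^{ac}(\delta)\gH_0$. It satisfies
$\Omega E_1(\Delta)=E_0(\Delta)\Omega$ for all Borel sets $\Delta$.

(ii) The subspace $\gH_0$ reduces $U_0$. It contains $\gN$, so it also reduces
$V=PVP$, and hence $U_1=U_0(I-V)$. Thus $\gH_1\subseteq\gH_0$, and $\gH_1=\gH_0$
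by symmetry. On $\gH_0^\perp$ we have $V=0$, so the parts of $A_0$ and $A_1$ in
$\gH_0^\perp$ coincide. The direct sum of $\Omega$ and the identity of
$E_0^{ac}(\delta)\gH_0^\perp$ is the required unitary operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $A_1:=\wt A$ and $\gN:=\gN_i=\ker(A^*-i)$. Both resolvents in \eqref{K} are
right inverses of $A^*-i$. Hence $\ran K\subseteq\gN$, and \eqref{hyp} holds.
Regard $\gamma(i)$ as a boundedly invertible operator from $\cH$ onto $\gN$. By
\eqref{weyl} and \eqref{G},
\[
M(z)=M(i)^*+2i\,\gamma(i)^*F_0(z)\gamma(i).
\]
Therefore $\cF=\cF_0$, and (ii) follows from Theorem \ref{general}. If $M(t+iy)$
has a weak limit as $y\downarrow0$, then $t\in\cF$ by the uniform boundedness
principle. So under the hypothesis of (i) the set $\R\setminus\cF$ is null, and
(ii) implies (i).
\end{proof}

\begin{remark}
(i) By \eqref{G},
$2iF_0(z)=(z+i)I+(z^2+1)P(A_0-z)^{-1}\uhr\gN$. Thus $\cF_0$ is the set of $t$ for
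which $\|P(A_0-t-iy)^{-1}P\|$ stays bounded as $y\downarrow0$.

(ii) Theorem \ref{general} also covers self-adjoint operator extensions $A_0$,
$A_1$ of a non-densely defined symmetric operator $A$, a case mentioned in
\cite[Remark 4.4]{MN}. One takes $\gN:=\ran(A+i)^\perp$, which contains $\ran K$
because $K^*$ vanishes on $\ran(A+i)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Az21} N.~Azamov, Limiting absorption principle for perturbed operator,
arXiv:2110.01000.

\bibitem{BE67} M.~Sh.~Birman and S.~B.~Entina, Stationary approach in abstract
scattering theory, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 31 (1967), 401--430.

\bibitem{BK62} M.~Sh.~Birman and M.~G.~Krein, On the theory of wave operators and
scattering operators, \emph{Dokl. Akad. Nauk SSSR} 144 (1962), 475--478.

\bibitem{dB62} L.~de~Branges, Perturbations of self-adjoint transformations,
\emph{Amer. J. Math.} 84 (1962), 543--560.

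\bibitem{DM91} V.~A.~Derkach and M.~M.~Malamud, Generalized resolvents and the
boundary value problems for Hermitian operators with gaps,
\emph{J. Funct. Anal.} 95 (1991), 1--95.

\bibitem{GKMT01} F.~Gesztesy, N.~J.~Kalton, K.~A.~Makarov and E.~Tsekanovskii,
Some applications of operator-valued Herglotz functions,
\emph{Oper. Theory Adv. Appl.} 123 (2001), 271--321; arXiv:math/9802103.

\bibitem{GNWZ19} F.~Gesztesy, S.~N.~Naboko, R.~Weikard and M.~Zinchenko,
Donoghue-type $m$-functions for Schr\"odinger operators with operator-valued
potentials, \emph{J. Anal. Math.} 137 (2019), 373--427; arXiv:1506.06324.

\bibitem{Kat57} T.~Kato, Perturbation of continuous spectra by trace class
operators, \emph{Proc. Japan Acad.} 33 (1957), 260--264.

\bibitem{Ka76} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, Berlin, 1976.

\bibitem{Ku67} S.~T.~Kuroda, An abstract stationary approach to perturbation of
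continuous spectra and scattering theory, \emph{J. Analyse Math.} 20 (1967),
57--117.

\bibitem{LT20} C.~Liaw and S.~Treil, Matrix measures and finite rank perturbations
of self-adjoint operators, \emph{J. Spectr. Theory} 10 (2020), 1173--1210;
arXiv:1806.08856.

\bibitem{MM03} M.~M.~Malamud and S.~M.~Malamud, Spectral theory of operator
measures in a Hilbert space, \emph{Algebra i Analiz} 15 (2003), no.~3, 1--77.

\bibitem{MN} M.~M.~Malamud and H.~Neidhardt, On the unitary equivalence of
absolutely continuous parts of self-adjoint extensions,
\emph{J. Funct. Anal.} 260 (2011), 613--638. Statement numbers refer to the 2009
preprint, arXiv:0907.0650.

\bibitem{Ros57} M.~Rosenblum, Perturbation of the continuous spectrum and unitary
equivalence, \emph{Pacific J. Math.} 7 (1957), 997--1010.

\bibitem{Yaf92} D.~R.~Yafaev, \emph{Mathematical Scattering Theory: General
Theory}, Transl. Math. Monogr. 105, Amer. Math. Soc., Providence, RI, 1992.

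\end{thebibliography}

\end{document}
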